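\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Exact Read Numbers and Asymptotic List Sizes\\ for Limited-Magnitude Errors}
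\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of an integer codeword from several distinct reads, each containing a bounded number of limited-magnitude errors. Wei and Schwartz found the order of magnitude of the number of reads needed for a code of given minimum distance. We determine the worst-case number exactly, for all lengths, distances, and channel parameters. For fixed channel parameters and any number of reads, we then determine the worst-case list size up to a factor of $1+o(1)$ and an additive constant. Finally, we give an algorithm that reconstructs any code from the smallest number of reads that suffices for that code, using linear time and a constant number of calls to its decoder.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} Levenshtein's \emph{sequence-reconstruction problem} \cite{Lev01}, a receiver holds several distinct noisy reads of one codeword and has to identify that codeword. Success is guaranteed precisely when there are more reads than points common to any two error balls around codewords. The model suits DNA storage, where many noisy copies of each strand are available.

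The problem is best understood for substitutions. Levenshtein \cite{Lev01} computed the maximum intersection of two balls exactly, and efficient decoders appear in \cite{YaaBru19,AbuYaa21}. With fewer reads the receiver can only produce a list. Bounded lists, or equivalently intersections of several Hamming balls, are studied in \cite{YaaBru19,JLL24,JLL25,JLLP26,VuWanVu26}. For unbounded lists, the exponent of the list size was found in \cite{JLL21} for binary substitutions and in \cite{Yu25} for bursts.

Our subject is the channel that changes at most $t$ entries of a vector in $\Z^n$, each by an amount in $[-\km,\kp]$. Such \emph{limited-magnitude errors} occur, for instance, in flash memories \cite{Cas10}. Put $K=\kp+\km$, and let $V(n,r)$ be the size of an error ball of radius $r$. Wei and Schwartz \cite{WeiSch22} proved that for a code of minimum distance $\delta\le t$ and $\km>0$, the maximum intersection lies between
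\begin{equation}\label{eq:WS}
V(n-2\delta,t-\delta)\qquad\text{and}\qquad K^{2\delta}\,V(n,t-\delta).
\end{equation}
Their results give the exact worst-case value when $\delta=1$ or $\km=0$. For $\km>0$, their decoder needs more reads than the upper bound in \eqref{eq:WS}. They also bounded the number of reads that forces a list of size $O(n^a)$, with a constant-factor gap between the upper and lower bounds. We are not aware of any later improvement.

We close these gaps. Theorem~\ref{thm:exact} gives the exact maximum intersection for all $n,t,\delta,\kp,\km$. It is the largest of at most $\delta+1$ explicit expressions, and only two of them matter if $\km\le4$ or $n$ is large. Theorem~\ref{thm:list} gives the worst-case list size for every number $N$ of reads, with its leading constant whenever it is unbounded. For example, if $r,a\ge1$, $r+a=t-\delta+1$, and $N\sim\beta V(n,r)$ with $0<\beta<1$, then the list size is asymptotic to
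\[
\bigl(1-\beta^{1/r}\bigr)^a\,V(n,a)\Big/\binom{\delta-1+a}{a}.
\]
Theorem~\ref{thm:alg} gives a matching list decoder. It also performs unique reconstruction from the optimal number of reads of each individual code. The results on lists and algorithms assume that $t,\kp,\km$ are fixed. For list sizes between $2$ and $K-1$ with $\km>0$, we reduce the leading constant of the number of reads to a finite problem, which we do not solve in closed form.

Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:two} computes the maximum intersection, Section~\ref{sec:list} treats the list size, and Section~\ref{sec:alg} contains the algorithm.

\section{Preliminaries}\label{sec:prelim}
All along, $\kp\ge\km\ge0$, $K\triangleq\kp+\km\ge1$, and $1\le\delta\le t\le n$. We write $[a,b]$ for an interval of integers and put $I\triangleq[-\km,\kp]$. The $i$-th entry of $\vx$ is $\vx[i]$, and $d_H$ is the Hamming distance. The error ball of radius $r$ and its size are
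\[
\cB_r(\vx)\triangleq\{\vz\in\vx+I^n : d_H(\vz,\vx)\le r\},\qquad
V(n,r)\triangleq\sum_{i=0}^{r}\binom ni K^i,
\]
with $V(n,r)=0$ for $r<0$.

The \emph{distance} $d(\vx,\vy)$ is the least $r$ for which $\cB_r(\vx)$ meets $\cB_r(\vy)$, or $n+1$ if there is no such $r$. This is the distance $d_{\kp,\km}$ of \cite{WeiSch22}. A code has minimum distance at least $\delta$ exactly when it corrects $e\triangleq\delta-1$ errors, and minimum Hamming distance $2e+1$ is sufficient for this. Define
\[
M(n,t,\delta)\triangleq\max\{|\cB_t(\vx)\cap\cB_t(\vy)| : d(\vx,\vy)\ge\delta\}.
\]
Thus $M(n,t,\delta)+1$ is the least number of reads that suffices for every code of minimum distance at least $\delta$.

We need one external tool, obtained by taking the largest color class in the edge-coloring theorem of Pippenger--Spencer and Kahn.

\begin{lemma}[\cite{PipSpe89,Kah96}]\label{lm:kahn}
For every $k\ge2$ and $\varepsilon>0$ there is $\beta>0$ with the following property. Suppose that a $k$-uniform hypergraph has $E$ edges, each vertex is in at most $D$ edges, and each pair of vertices is in at most $\beta D$ edges. Then it has $(1-\varepsilon)E/D$ or more pairwise disjoint edges.
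\end{lemma}

\section{The Exact Maximum Intersection of Two Balls}\label{sec:two}
We classify positions by the difference of the two centers, as in \cite{WeiSch22}, and record each class by a polynomial. For $h\in\Z$, let $P_h(u,v)$ be the sum, over $z\in I\cap(h+I)$, of the monomial that has a factor $u$ if $z\ne0$ and a factor $v$ if $z\ne h$. Then $P_h=0$ for $|h|>K$, and otherwise
\begin{equation}\label{eq:Ph}
P_h=\begin{cases}
1+Kuv, & h=0,\\
u+v+(K-1-|h|)uv, & 0<|h|\le\km,\\
u+(K-|h|)uv, & \km<h\le\kp,\\
v+(K-|h|)uv, & \km<-h\le\kp,\\
(K+1-|h|)uv, & \kp<|h|\le K.
\end{cases}
\end{equation}
Let $\Phi_r(P)$ be the sum of the coefficients of $u^iv^j$ in $P$ over $i,j\le r$. By construction,
\begin{equation}\label{eq:gf}
|\cB_r(\vx)\cap\cB_r(\vy)|=\Phi_r\Bigl(\prod_{i=1}^nP_{\vy[i]-\vx[i]}\Bigr).
\end{equation}
Put $Z\triangleq P_0$, and for $\km\ge1$ put
\[
A\triangleq P_1=u+v+(K-2)uv,\qquad W\triangleq P_{\kp+1}=\km uv.
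\]
Write $P\preceq Q$ if $\Phi_t(PR)\le\Phi_t(QR)$ for every polynomial $R$ with non-negative coefficients.

\begin{lemma}\label{lm:order}
Let $\km\ge1$. Then $P_h\preceq A\preceq Z$ for $0<|h|\le\kp$, and $P_h\preceq W\preceq Z$ for $|h|>\kp$.
\end{lemma}
\begin{IEEEproof}
All the relations except $A\preceq Z$ hold coefficient by coefficient. For that one, note that $Z-A=(1-u)(1-v)+uv$, and that $\Phi_t((1-u)(1-v)R)$ telescopes to the coefficient of $u^tv^t$ in $R$.
\end{IEEEproof}

Let $\sigma\triangleq\min\{\delta,n-\delta+1\}$ if $\km\ge1$, and $\sigma\triangleq0$ if $\km=0$. Define
\[
M_0\triangleq\kp^{\delta}\,V(n-\delta,t-\delta),
\]
and for $1\le s\le\sigma$, with the convention $0^0=1$,
\[
M_s\triangleq\km^{\delta-s}\sum_{i+j+l=2s-1}\frac{(2s-1)!}{i!\,j!\,l!}\,(K-2)^l\,
V\bigl(n-\delta-s+1,\;t-\delta-s+1+\min\{i,j\}\bigr).
\]

\begin{theorem}\label{thm:exact}
For all $1\le\delta\le t\le n$,
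\[
M(n,t,\delta)=\max_{0\le s\le\sigma}M_s .
\]
Each $M_s$ is the intersection size of two balls whose centers are at distance exactly $\delta$.
\end{theorem}
\begin{IEEEproof}
Suppose that $\vy-\vx$ has $\delta$ entries equal to $\km+1$ and no other non-zero entry. The polynomial $P_{\km+1}$ is a combination of $u$ and $uv$ with coefficient sum $\kp$. Hence \eqref{eq:gf} gives intersection size $M_0$.

Now let $1\le s\le\sigma$. Suppose that $\vy-\vx$ has $\delta-s$ entries equal to $\kp+1$, has $2s-1$ entries equal to $1$, and is zero elsewhere. Expanding $A^{2s-1}$ shows that the intersection has size
\begin{equation}\label{eq:Ms}
\Phi_t\bigl(W^{\delta-s}A^{2s-1}Z^{n-\delta-s+1}\bigr)=M_s .
\end{equation}
Both computations hold for every radius. They give zero at radius $\delta-1$ and a positive number at radius $\delta$, so all these pairs are at distance $\delta$.

For the upper bound, let $d(\vx,\vy)\ge\delta$. We may assume that no entry of $\vy-\vx$ exceeds $K$ in absolute value. Let $n_1,m_1,m_2,n_2$ be the numbers of its entries in the second, third, fourth, and fifth case of \eqref{eq:Ph}, respectively.

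Assume first that $n_2+m_1\ge\delta$, and fix $\delta$ of these positions. In each of them, a vector of the intersection differs from $\vx$ and has at most $\kp$ possible values. It differs from $\vx$ in at most $t-\delta$ further positions, so there are at most $M_0$ such vectors. The case $n_2+m_2\ge\delta$ is symmetric.

Otherwise, put $s=\delta-n_2$, so that $0\le m_1,m_2\le s-1$. We claim that
\[
n_1+m_1+m_2\ge2s-1.
\]
If not, select $1$ from the factors of \eqref{eq:gf} in the first case, $u$ in the third, $v$ in the fourth, and $uv$ in the fifth. From each of the other $n_1$ factors select $u$ or $v$. These choices can be made so that both degrees are at most $n_2+s-1=\delta-1$, contradicting $d(\vx,\vy)\ge\delta$.

The claim implies $n_1\ge1$, hence $\km\ge1$. It also implies $n\ge\delta+s-1$, hence $s\le\sigma$. One at a time, replace the $n_2$ factors of the fifth case by $W$, replace $2s-1$ of the factors with $0<|h|\le\kp$ by $A$, and replace all other factors by $Z$. By Lemma~\ref{lm:order}, no step decreases $\Phi_t$. The final value is $M_s$ by \eqref{eq:Ms}.
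\end{IEEEproof}

\begin{remark}
The maximum can occur strictly inside the range. For $\kp=\km=5$, $t=\delta=3$, and $n\ge5$, we have $(M_0,M_1,M_2,M_3)=(125,250,270,260)$. The upper bound in \eqref{eq:WS} is $10^6$ in this case.
\end{remark}

We next identify the best $s\ge1$.

\begin{corollary}\label{cor:best}
If $\km\le4$, then $M(n,t,\delta)=\max\{M_0,M_\sigma\}$ for all $n$. If $\km\ge5$ and $n$ is large in terms of $t,\kp,\km$, then $M(n,t,\delta)=\max\{M_0,M_{s^*}\}$, where $s^*=\min\{2,\delta\}$ for $\km=5$ and $s^*=1$ for $\km\ge6$. In particular, for fixed $t,\kp$, $\km\ge1$, and $\delta\ge2$,
\[
M(n,t,\delta)\sim\max\{\kp^\delta,g\}\,V(n,t-\delta),\qquad
g=\begin{cases}
\binom{2\delta-1}{\delta}\bigl(2+\delta(K-2)\bigr), & \km\le4,\\
6(K-1)5^{\delta-2}, & \km=5,\\
K\km^{\delta-1}, & \km\ge6.
\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
There is nothing to prove if $\km=0$, so let $\km\ge1$ and $\kappa=K-2$. As $n\to\infty$, the terms with $\min\{i,j\}=s-1$ dominate $M_s$. Hence $M_s\sim g_sV(n,t-\delta)$, where
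\[
g_s=\km^{\delta-s}\binom{2s-1}{s}(2+s\kappa),\qquad
\km\frac{g_{s+1}}{g_s}=\frac{2(2s+1)}{s+1}\cdot\frac{2+(s+1)\kappa}{2+s\kappa}<4+\frac2s .
\]
So $g_{s+1}<g_s$ if $\km\ge6$, or if $\km=5$ and $s\ge2$. If $\km=5$, then $\kappa\ge8$ and $g_2/g_1=6(1+\kappa)/(10+5\kappa)>1$. This settles $\km\ge5$.

Let $\km\le4$ and $1\le s<\sigma$. We show that $M_{s+1}\ge M_s$. Since $W$ and $Z$ are polynomials in $uv$ with non-negative coefficients, \eqref{eq:Ms} reduces this to showing that
\[
\Delta\triangleq\Phi_\tau\bigl((A^2-WZ)A^{2s-1}\bigr)\ge0\quad\text{for every }\tau .
\]
Put $S_{ij}=\Phi_\tau(u^iv^jA^{2s-1})$. Then $S_{ij}=S_{ji}$, each of $S_{20},S_{11},S_{21}$ is at least $S_{22}$, and
\[
\Delta=2S_{20}+(2-\km)S_{11}+4\kappa S_{21}+(\kappa^2-\km K)S_{22}.
\]
If $\km\le2$, then $\Delta\ge(K^2-\km(K+1))S_{22}\ge0$, because $K\ge2\km$.

Let $\km\in\{3,4\}$, and let $\pi_{i,j}$ be the coefficient of $u^iv^j$ in $A^{2s-1}$. Then
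\[
S_{11}-S_{20}\le\sum_{j\le\tau-2}\pi_{\tau-1,j}+(\pi_{\tau-1,\tau-1}-\pi_{\tau-2,\tau}).
\]
The sum is at most $S_{21}$. If $\pi_{\tau-1,\tau-1}\ne0$, it equals $\frac{(2s-1)!}{b!\,b!\,l!}\kappa^l$, where $b=2s-\tau\ge0$ and $l=2s-1-2b\ge1$. In that case
\[
\pi_{\tau-1,\tau-1}-\pi_{\tau-2,\tau}=\frac{\pi_{\tau-1,\tau-1}}{b+1}=\frac{\kappa}{l}\,\pi_{\tau-2,\tau-1}\le\kappa S_{21}.
\]
Thus $S_{11}-S_{20}\le(1+\kappa)S_{21}$ in every case, and
\[
\Delta\ge(2\kappa-2)S_{21}+(\kappa^2-\km K)S_{22}\ge\bigl(K(\kp-2)-2\bigr)S_{22}\ge0 .
\]
\end{IEEEproof}

\section{The List Size for Any Number of Reads}\label{sec:list}
From now on $t,\kp,\km$ are fixed, and implied constants depend only on them unless stated otherwise. Recall that $e=\delta-1$, and put $f\triangleq t-e$. Call a pair $(\cX,\cY)$ of non-empty subsets of $\Z^n$ \emph{consistent} if $\cY\subseteq\cB_t(\vx)$ for all $\vx\in\cX$. For $1\le N\le V(n,t)$, the worst-case list size $L(n,N)$ is the largest $|\cX|$ over consistent pairs in which $|\cY|=N$ and $\cX$ has minimum distance at least $\delta$.

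\begin{definition}
A quadruple $(a,r,p,q)$ of integers with $a\ge1$ and $r\ge0$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item $a+r=f$ and $p=q=1$;
\item $a+r=f-1$, $p,q\ge2$, and $p+q=K+2$.
\end{enumerate}
For $r\ge1$ let $\mu(r,q)\triangleq\max\{0,\,Kn-(r!N/q)^{1/r}\}$. Let $\mu(0,q)$ be $Kn$ if $N\le q$, and $0$ otherwise. Finally, let
\[
\Psi(n,N)\triangleq\max_{(a,r,p,q)\text{ admissible}}\;p\,\frac{e!}{(e+a)!}\,\mu(r,q)^a .
\]
\end{definition}

We shall prove that $\Psi$ is the asymptotic value of $L$. The reason is that the codewords and the reads compete for about $Kn$ pairs (position, value), and $\mu$ counts those that the reads leave over.

\subsection{Decomposition into Flowers}
We use a variant of the sunflowers of \cite{ErdRad60}, in the relaxed form of \cite{HJP95}.

\begin{definition}
A \emph{$(\vc,w)$-flower} is a set of vectors at Hamming distance exactly $w$ from $\vc$ such that, for any $3t$ or fewer positions, some member agrees with $\vc$ on all of them. It is \emph{rooted at} $\vo$ if every member agrees with $\vc$ wherever $\vc$ differs from $\vo$. We call $\vc$ its center and $w$ its radius.
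\end{definition}

Every member $\vz$ of a rooted flower satisfies $d_H(\vz,\vo)=d_H(\vc,\vo)+w$.

\begin{lemma}\label{lm:dec}
Let $\cS\subseteq\Z^n$ lie within Hamming distance $2t$ of $\vo$, and suppose that each coordinate takes at most $K+1$ values on $\cS$. Then $\cS$ is a union of $O(1)$ flowers rooted at $\vo$, with distinct pairs $(\vc,w)$. They can be found in time $O(n|\cS|)$.
\end{lemma}
\begin{IEEEproof}
We maintain a partition of $\cS$ into classes labeled by pairs $(\vc,w)$. The members of a class are at Hamming distance $w$ from $\vc$, and agree with $\vc$ wherever $\vc$ differs from $\vo$. Initially $\vc=\vo$, and the vectors are sorted by $w$.

A class with $w=0$ is a flower. In a class with $w\ge1$, greedily choose a maximal family of members $\vz$ whose sets $\supp(\vz-\vc)$ are pairwise disjoint. If the family has more than $3t$ members, the class is a flower. Otherwise these supports cover a set $J$ of at most $6t^2$ positions, and by maximality every member $\vz$ differs from $\vc$ at some $i\in J$. Move $\vz$ to a class labeled $(\vc',w-1)$, where $\vc'$ is $\vc$ with its $i$-th entry replaced by $\vz[i]$. This preserves the invariant.

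Each class has at most $6t^2(K+1)$ children, the depth is at most $2t$, and each level takes time $O(n|\cS|)$. At the end, merge the flowers that have equal labels.
\end{IEEEproof}

For the rest of this subsection, let $(\cX,\cY)$ be consistent with $|\cY|=N$, and fix $\vo\in\cY$. Lemma~\ref{lm:dec} applies to both $\cX$ and $\cY$.

\begin{lemma}\label{lm:cross}
Suppose that $\cX$ contains a $(\vc,w)$-flower and $\cY$ contains a $(\vc',w')$-flower, both rooted at $\vo$. Then $w+w'\le t$ and $\vc'\in\cB_{t-w-w'}(\vc)$.
\end{lemma}
\begin{IEEEproof}
We have $d_H(\vc,\vo)\le t-w$ and $d_H(\vc',\vo)\le2t$, so $J=\supp(\vc'-\vc)$ has size at most $3t-w$. Choose $\vx$ in the first flower that agrees with $\vc$ on $J$. Then choose $\vy$ in the second that agrees with $\vc'$ on $J\cup\supp(\vx-\vc)$. The three summands of
\[
\vy-\vx=(\vy-\vc')+(\vc'-\vc)+(\vc-\vx)
\]
have disjoint supports, and the claim follows from $\vy\in\cB_t(\vx)$.
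\end{IEEEproof}

Define
\[
Y_i\triangleq\{\vy[i]:\vy\in\cY\},\qquad X_i\triangleq\{\alpha\in\Z:Y_i-\alpha\subseteq I\},\qquad
\xi\triangleq\sum_{i=1}^n|X_i\setminus\{\vo[i]\}| .
\]
Note that $\cX\subseteq\prod_iX_i$ and $|X_i|+|Y_i|\le K+2$.

\begin{lemma}\label{lm:budget}
Let $r$ be the largest radius in the decomposition of $\cY$, and let $q$ be the number of flowers of that radius. Then $N=O(n^r)$ and $\xi\le\mu(r,q)+O(1)$.
\end{lemma}
\begin{IEEEproof}
Put $\eta=\sum_i(|Y_i|-1)$. Any $\vx\in\cX$ agrees with $\vo$ in all but at most $t$ positions, and $\vo[i]\in X_i$ wherever they agree. Hence $\xi+\eta\le Kn+t$. If $r=0$, then $N=q$ and we are done.

Let $r\ge1$. A member $\vy$ of a $(\vc,w)$-flower is determined by the $w$ pairs $(i,\vy[i])$ with $\vy[i]\ne\vc[i]$. In these positions $\vc[i]=\vo[i]$, so the flower has at most $\binom\eta w$ members. Therefore
\[
N\le q\,\eta^r/r!+O(\eta^{r-1})\le q\,(\eta+O(1))^r/r! .
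\]
This gives $N=O(n^r)$ and $\eta\ge(r!N/q)^{1/r}-O(1)$.
\end{IEEEproof}

\begin{lemma}\label{lm:biclique}
Let $\cS,\cS'\subseteq\Z^n$ have sizes $p,q\ge2$, and suppose that $\cS'\subseteq\cB_1(\vc)$ for all $\vc\in\cS$. Then $p+q\le K+2$.
\end{lemma}
\begin{IEEEproof}
Suppose that two members of $\cS$ are at Hamming distance $2$. Only two vectors are within Hamming distance $1$ of both, and these are at Hamming distance $2$ from each other. Hence $p=q=2$. The four vectors form a rectangle in which some non-zero $\alpha$ and its negative both occur as errors, so $\km\ge1$ and $K+2\ge4$.

Otherwise all members of $\cS$ agree outside a single position, and the members of $\cS'$ agree with them outside that position too. In that position we obtain sets of $p$ and $q$ integers whose differences lie in $I$. There are at least $p+q-1$ distinct differences, so $p+q-1\le K+1$.
\end{IEEEproof}

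\subsection{Matching Upper and Lower Bounds}
\begin{theorem}\label{thm:list}
For every $\varepsilon>0$ there is a constant $\Gamma=\Gamma(\varepsilon,t,\kp,\km)$ such that, for all $n\ge t$ and all $1\le N\le V(n,t)$,
\[
(1-\varepsilon)\Psi(n,N)-\Gamma\le L(n,N)\le(1+\varepsilon)\Psi(n,N)+\Gamma .
\]
\end{theorem}
\begin{IEEEproof}
\emph{Upper bound.} Let $(\cX,\cY)$ attain $L(n,N)$, and decompose both sets into flowers rooted at $\vo\in\cY$. Let $r,q$ be as in Lemma~\ref{lm:budget}, and put $\mu=\mu(r,q)$.

We first bound a $(\vc,w)$-flower in $\cX$ by a Johnson-type count. Each member $\vx$ gives $w$ pairs $(i,\vx[i])$ with $\vx[i]\ne\vc[i]=\vo[i]$, drawn from a set of $\xi$ pairs. Also $\vc\in\cB_w(\vx)$, because $\vc-\vx$ arises from $\vo-\vx$ by zeroing some entries. If $w\le e$, the flower therefore has a single member. If $w>e$, no two members share $w-e$ pairs, since writing those pairs into $\vc$ would give a common point of their balls of radius $e$. So the flower has at most $\binom{\xi}{w-e}/\binom{w}{w-e}\le\xi^{w-e}e!/w!$ members.

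Let $e+a$ be the largest radius in the decomposition of $\cX$, and let $p=O(1)$ be the number of flowers of that radius. If $a\le0$, then $|\cX|=O(1)$. Otherwise Lemma~\ref{lm:budget} gives
\begin{equation}\label{eq:X}
|\cX|\le p\,\frac{e!}{(e+a)!}\,\mu^a+O\bigl((\mu+1)^{a-1}\bigr).
\end{equation}
Bounded values of $\mu$ are absorbed by $\Gamma$, so we may let $\mu\to\infty$, and with it $n\to\infty$. Since $N=O(n^r)$,
\begin{equation}\label{eq:next}
\mu(r',1)=(1-o(1))Kn\quad\text{for every }r'>r .
\end{equation}
By Lemma~\ref{lm:cross}, $a+r\le f$. It remains to check that the main term of \eqref{eq:X} is at most $(1+o(1))\Psi$.
\begin{enumerate}
\item If $a+r=f$, then by Lemma~\ref{lm:cross} all the $p+q$ centers coincide. So $p=q=1$, and $(a,r,p,q)$ is admissible.
\item If $a+r=f-1$ and $p,q\ge2$, then Lemmas~\ref{lm:cross} and~\ref{lm:biclique} give $p\le K+2-q$. Use the admissible quadruple $(a,r,K+2-q,q)$.
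\item If $a+r=f-1$ and $p=1$, use $(a,r+1,1,1)$, together with \eqref{eq:next} and $\mu\le Kn$.
\item If $a+r=f-1$ and $q=1$, then $(a+1,r,1,1)$ gives $\Psi=\Omega(\mu^{a+1})$.
\item If $a+r\le f-2$, then $(a+1,f-a-1,1,1)$ and \eqref{eq:next} give $\Psi=\Omega(n^{a+1})$.
\end{enumerate}

\emph{Lower bound.} Let $(a,r,p,q)$ attain $\Psi$, and put $\mu=\mu(r,q)$. Again we may let $\mu\to\infty$. Split the positions into blocks of lengths
\[
1,\qquad m=\lfloor\mu/K\rfloor-r-1,\qquad n'=n-1-m .
\]
Put $Q=\{0\}$ if $p=1$, and $Q=[p-1-\km,\kp]$ otherwise. Then $|Q|=q$ and $Q-[0,p-1]\subseteq I$.

As reads take the vectors $(\alpha,\mathbf 0,\vz)$, where $\alpha\in Q$ and $\vz\in I^{n'}$ has weight at most $r$. There are $qV(n',r)$ of them. This is at least $N$ when $r=0$, and when $r\ge1$ we have
\[
qV(n',r)\ge q\,\frac{(K(n'-r))^r}{r!}\ge q\,\frac{(Kn-\mu)^r}{r!}=N .
\]
As candidate codewords take the vectors $(j,\vv,\mathbf 0)$, where $j\in[0,p-1]$ and $\vv\in(-I)^m$ has weight $w=e+a$. By admissibility, every read lies in the ball of radius $t$ around every candidate. It suffices to find
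\begin{equation}\label{eq:target}
(1-o(1))\,pK^a\binom ma\Big/\binom wa=(1-o(1))\,p\,\frac{e!}{(e+a)!}\,\mu^a
\end{equation}
candidates at pairwise Hamming distance at least $2e+1$. If $e=0$, take all of them.

For $e\ge1$ we adapt the hypergraph approach to constant-weight codes of R\"odl \cite{Rod85} and Liu and Shangguan \cite{LiuSha24}, which was applied to list reconstruction in \cite{Yu25}. The vertices are the pairs $(j,\vv')$, with $j\in[0,p-1]$ and $\vv'\in(-I)^m$ of weight $a$, together with the $(a+1)$-subsets of $[1,m]$. The candidate $(j,\vv,\mathbf 0)$ defines an edge. This edge contains all $(a+1)$-subsets of $\supp(\vv)$, and all $(j,\vv')$ in which $\vv'$ retains $a$ of the non-zero entries of $\vv$.

The hypergraph is uniform and has $p\binom mwK^w$ edges. Each vertex $(j,\vv')$ has degree $D=\binom{m-a}{e}K^e$. A vertex of the other kind, or any two distinct vertices of an edge, prescribe at least $a+1$ positions of the support, and so lie in $O(m^{e-1})$ edges. By Lemma~\ref{lm:kahn}, there is a matching whose size is \eqref{eq:target}.

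Consider two candidates in this matching. The supports of their middle blocks share at most $a$ positions. If they share fewer, the Hamming distance is at least $2e+2$. If they share exactly $a$, the candidates differ in the $2e$ unshared positions. They also differ in the first position or in a shared one, since their edges have no common vertex $(j,\vv')$. So the Hamming distance is at least $2e+1$.
\end{IEEEproof}

Let $r,a\ge1$ with $r+a=f$. It is shown in \cite{WeiSch22} that $V(n,r)+1$ reads force a list of size $O(n^{a-1})$, while for $K\ge2$ about $(1-1/K)^rV(n,r)$ reads do not. The first quantity is asymptotically the true threshold, and we can also locate the second-order term.

\begin{corollary}
Let $r,a\ge1$ and $r+a=f$.
\begin{enumerate}
\item If $N\sim\beta V(n,r)$ with $0<\beta<1$, then $L(n,N)\sim(1-\beta^{1/r})^a\,V(n,a)/\binom{e+a}{a}$.
\item $L(n,N)=O(n^{a-1})$ if and only if $N\ge V(n,r)-O(n^{r-1/a})$.
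\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Since $L(n,N)$ is non-increasing in $N$, it suffices to consider $N=\Omega(n^r)$. For large $n$, the quadruples whose second entry is below $r$ then contribute nothing to $\Psi$. Of the rest, all but $(a,r,1,1)$ have first entry below $a$. Hence
\[
\Psi(n,N)=\frac{e!}{(e+a)!}\,\mu(r,1)^a+O(n^{a-1}).
\]
Both claims now follow from Theorem~\ref{thm:list} and $V(n,r)=(Kn)^r/r!+O(n^{r-1})$. For the second, note that $\mu(r,1)=O(n^{1-1/a})$ exactly when $r!N\ge(Kn)^r-O(n^{r-1/a})$.
\end{IEEEproof}

\subsection{Bounded Lists}
The constant $\Gamma$ hides the behavior of bounded lists, which we treat separately. For $\ell\ge2$, let $T_\ell(n,t)$ be the largest intersection of $\ell$ balls of radius $t$ whose centers are at pairwise distance at least $\delta$. Thus $L(n,N)<\ell$ if and only if $N>T_\ell(n,t)$. Put $\gamma_\ell\triangleq\max_nT_\ell(n,\delta)$. The reduction to the smallest radius used below has a counterpart for Hamming balls in \cite{JLLP26}.

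\begin{proposition}
For fixed $\ell\ge2$, we have $T_\ell(n,t)\sim\gamma_\ell V(n,t-\delta)$. Moreover, $\gamma_\ell=1$ for $\ell>K$, and $\gamma_\ell\ge K+2-\ell\ge2$ for $\ell\le K$. If $\km=0$ and $\ell\le K$, then $\gamma_\ell=(K+2-\ell)^\delta$.
\end{proposition}
\begin{IEEEproof}
If the $\ell$ balls have a common point, their centers all agree outside a set $J$ of at most $\ell t$ positions. Consider the boundedly many $\vz\in\Z^J$ with $\vz-\vx|_J\in I^J$ for every center $\vx$, and put $\tau(\vz)=\max_{\vx}d_H(\vz,\vx|_J)$. Then $\tau(\vz)\ge\delta$, and the intersection has size
\[
\sum_{\vz}V\bigl(n-|J|,\,t-\tau(\vz)\bigr).
\]
The number of $\vz$ with $\tau(\vz)=\delta$ is the size of the intersection at radius $\delta$. In particular, $\gamma_\ell$ is finite and is attained for every $n\ge\ell\delta$. The asymptotic formula follows once we know that $\gamma_\ell\ge1$.

For that, take centers with $\delta$ entries $-1$ each, on disjoint supports. For $\ell\le K$, take instead centers with first entries $0,\dots,\ell-1$, each with $\delta-1$ further entries $-1$, again on disjoint supports. Their balls of radius $\delta$ contain $(\alpha,0,\dots,0)$ for all $\alpha\in[\ell-1-\km,\kp]$, so $\gamma_\ell\ge K+2-\ell$.

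Suppose that two points of an intersection at radius $\delta$ differ in position $i$. Then the centers have distinct $i$-th entries. Indeed, if two centers shared an entry, one of the two points would differ from it, and correcting that point would place it in both balls of radius $\delta-1$. Consequently, position $i$ takes at most $K+2-\ell$ values on the intersection, and this forces $\ell\le K$. So $\gamma_\ell=1$ for $\ell>K$.

Finally, let $\km=0$ and $\ell\le K$, and suppose that the intersection at radius $\delta$ is non-empty. Of any two centers, one is smaller than the other in at least $\delta$ positions, as otherwise their entrywise maximum would lie in both balls of radius $\delta-1$. Every point of the intersection differs from that center in those positions, and hence agrees with it elsewhere. This gives $\gamma_\ell\le(K+2-\ell)^\delta$. Equality holds for the centers $(j,\dots,j)\in\Z^\delta$ with $j\in[0,\ell-1]$.
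\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:exact} gives $\gamma_2$. For $\km\ge1$ and $3\le\ell\le K$, the constant $\gamma_\ell$ can be found by a finite search in length $\ell\delta$, but we have no closed formula for it.
\end{remark}

\section{Reconstruction from the Optimal Number of Reads}\label{sec:alg}
Let $\cC$ be a code of minimum distance at least $\delta$. As in \cite{WeiSch22}, we assume only a decoder $\cD_\cC:\Z^n\to\cC$ that corrects $e$ errors. Let $C\ge n$ be its running time, with unit cost for integer operations. In Algorithm~\ref{alg}, \emph{overwriting} entry $i$ means replacing it by an element of $X_i$.

\begin{algorithm}[ht]
\caption{Reconstruction by flower decomposition}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a set $\cY$ of $N$ reads of a codeword of $\cC$
\Statex \textbf{Output:} all $\vx\in\cC$ with $\cY\subseteq\cB_t(\vx)$
\State Pick $\vo\in\cY$, compute the sets $X_i$, and decompose $\cY$ into $(\vc_j,w_j)$-flowers rooted at $\vo$
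\State $r\gets\max_jw_j$; \ $q\gets|\{j:w_j=r\}|$; \ $a\gets\max\{f-r,0\}$
\State $\vc\gets$ the center of a flower of radius $r$
\If{$a=0$ or $q=1$}
\State $\cU\gets$ all vectors obtained from $\vc$ by overwriting at most $a$ entries
\Else
\State Pick another center $\vc'$ of radius $r$, and a position $i_0$ with $\vc[i_0]\ne\vc'[i_0]$
\State $\cU\gets$ all vectors obtained from $\vc$ or $\vc'$ by overwriting entry $i_0$ and at most $a-1$ others
\EndIf
\State \Return all $\vx\in\cD_\cC(\cU)$ such that $\vx\in\prod_iX_i$ and $d_H(\vx,\vc_j)\le t-w_j$ for every $j$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For every $N$, Algorithm~\ref{alg} returns exactly the codewords whose balls contain $\cY$. It makes $O(L(n,N))$ calls to $\cD_\cC$ and runs in time $O(nN+L(n,N)\,C)$.
\end{theorem}
\begin{IEEEproof}
A codeword that passes the final test has $\cY\subseteq\cB_t(\vx)$, by the definition of $X_i$ and the triangle inequality for $d_H$. Conversely, let $\vx\in\cC$ and $\cY\subseteq\cB_t(\vx)$. Applying Lemma~\ref{lm:cross} to the $(\vx,0)$-flower $\{\vx\}$ gives $\vc_j\in\cB_{t-w_j}(\vx)$ for all $j$, so $\vx$ passes the test. Also, each center of radius $r$ lies in $\cB_{e+a}(\vx)$. Correcting up to $a$ of its wrong entries moves it into $\cB_e(\vx)$. In the second branch, one of $\vc,\vc'$ is wrong at $i_0$, so one correction may be made there. In both branches $\cU$ meets $\cB_e(\vx)$, and $\vx$ is returned.

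We claim that $|\cU|=O(\Psi+1)$. This is clear if $a=0$, so let $a\ge1$. If $q=1$, there are at most $\xi+2t$ ways to change one entry of $\vc$. Lemma~\ref{lm:budget} then gives $|\cU|=O((\mu(r,1)+1)^a)$, and $(a,r,1,1)$ is admissible. If $q\ge2$, then $|\cU|=O(n^{a-1})$. This is bounded for $a=1$. For $a\ge2$, the admissible quadruple $(a-1,r+1,1,1)$ and \eqref{eq:next} give $n^{a-1}=O(\Psi+1)$.

By Theorem~\ref{thm:list} and $L\ge1$, we have $\Psi+1=O(L(n,N))$. The first step takes time $O(nN)$ by Lemma~\ref{lm:dec}. Each element of $\cU$ is generated, decoded, and tested in time $O(n+C)$, because there are only $O(1)$ flowers.
\end{IEEEproof}

Let $N(\cC)$ be the largest intersection of two balls of radius $t$ around distinct codewords of $\cC$. No algorithm can guarantee unique reconstruction from $N(\cC)$ reads, and one more read is enough for ours. This matches, for limited-magnitude errors, what \cite{AbuYaa21} achieves for substitutions.

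\begin{corollary}
Let $\cC$ have minimum distance exactly $\delta\le t$, and let $N>N(\cC)$. Then Algorithm~\ref{alg} returns only the transmitted codeword, makes $O(1)$ calls to $\cD_\cC$, and runs in time $O(nN+C)$. In particular, this holds for $N=M(n,t,\delta)+1$.
\end{corollary}
\begin{IEEEproof}
Uniqueness follows from $N>N(\cC)$. It remains to show that $\Psi(n,N)=O(1)$, and we may assume that $n$ is large. Two codewords at distance $\delta$ differ in at most $2\delta$ positions. On those positions take a common point of their balls of radius $\delta$, and add up to $t-\delta$ errors elsewhere. This gives the lower bound of \eqref{eq:WS}, so $N>V(n-2\delta,f-1)$. Hence $\mu(r,q)=0$ for every admissible quadruple with $r<f-1$. The only other admissible quadruple is $(1,f-1,1,1)$, and the same bound gives $\mu(f-1,1)=O(1)$.
\end{IEEEproof}

\end{document}
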